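\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\toP}{\stackrel{p}{\rightarrow}}
\newcommand{\eqd}{\stackrel{d}{=}}

\title{Many-Server Queues with Random Service Rates:\\
A Short Proof of the Diffusion Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the Halfin--Whitt limit for many-server queues with renewal
arrivals, abandonments and exponential servers whose rates are random.
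B\"uke and Qin showed that the routing policy enters this limit only through
the mean of a measure-valued fairness process. That process is singular at the
first idle time, and their argument carries a family of shifted versions of it
through the limit. We give a short proof that avoids this. The mean of the
fairness process is a ratio of two continuous nondecreasing processes, and we
take limits of the numerator and the denominator before dividing. The limit
equation then holds by construction, and the ratio is identified from
finite-dimensional distributions. The rates may be unbounded, and the limiting
fairness process may be random and time dependent.
\end{abstract}

\section{Introduction}

Large service systems such as call centers are often studied through limits in
which the number of servers grows. In the regime of Halfin and Whitt~\cite{hw},
capacity and load differ by the order of the square root of this number, and
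the scaled number of customers converges to a one-dimensional diffusion. When
servers work at different speeds, the capacity lost to idleness depends on
which servers are idle, and therefore on the routing policy.

Atar~\cite{atar} modeled these differences by i.i.d.\ service rates and found
the limit under two policies. B\"uke and Qin~\cite{bq} treated general
non-idling policies. Their fairness process $\eta^n_t$ records how the idleness
accumulated by time $t$ is spread over the service rates. Their main result
\cite[Theorem~5]{bq} says that if $\eta^n$ has a limit $\eta$, then the scaled
system length converges to the solution of an integral equation in which the
policy appears only through the mean of $\eta_t$. Our purpose is to give a
shorter and more elementary proof of this theorem.

The obstacle is that $\eta^n$ is a quotient whose denominator vanishes until a
server first becomes idle. For this reason its convergence is defined through
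a family of shifted processes, and the proof in~\cite{bq} takes the whole
family to the limit. That proof combines tightness of the shifted processes,
the martingale central limit theorem, a Skorokhod representation on an infinite
product space, a common time change, and a Gronwall estimate that absorbs the
errors caused by the shifts and the time change.

We replace these steps with two observations. First, the system length is a
free process, common to all policies, corrected by two counting processes that
push it towards the number of servers. A pathwise inequality bounds the system
length by the free process, and the two corrections then have too few jumps to
contribute any noise. Second, the fairness process never has to be passed
through the system equation. Its mean is $L^n/C^n$, where $L^n$ is the lost
capacity and $C^n$ is the cumulative idleness, and it occurs in the equation
only multiplied by $C^n$. Both $L^n$ and $C^n$ are tight by the
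Arzel\`a--Ascoli criterion, and any limit satisfies the desired equation with
their ratio as the coefficient. What remains is to show that this ratio has the
law of the mean of $\eta$, which involves only finitely many times at once.

Two points in the printed statement need attention. The diffusion coefficient
contains a slip, which disappears when the mean service rate is one. Also, a
random $\eta$ must be given a joint law with the driving noise before the
equation determines a process. Theorem~\ref{thm:main} allows any such joint
law, and the remarks after it explain both points.

\subsection{Notation}

We write $x^\pm:=\max\{\pm x,0\}$ and $|f|_{*,T}:=\sup_{0\le t\le T}|f(t)|$.
The space $\calP$ of probability measures on $\Rbb_+=[0,\infty)$ has the weak
topology, and $\langle f,\nu\rangle:=\int f\,d\nu$. The identity function on
$\Rbb_+$ is $\iota$, and $\iota_M:=\min\{\iota,M\}$ for $M\in\Nbb$. Spaces of
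right-continuous or left-continuous paths carry the Skorokhod-$J_1$ topology,
in which convergence to a continuous path is locally uniform. The symbols
$\Rightarrow$, $\toP$ and $\eqd$ denote convergence in law, convergence in
probability and equality in law. Prokhorov's theorem and the portmanteau and
continuous mapping theorems are used as in~\cite{bil}.

\section{Related Literature}

The limit of~\cite{hw} was extended to impatient customers by Garnett et
al.~\cite{gmr} and to finitely many server pools by Armony~\cite{armony}. Pang
et al.~\cite{ptw} survey the martingale approach to such results, including the
contraction argument that we use in Lemma~\ref{lem:unique}. Atar~\cite{atar}
introduced the model with random rates and isolated the lost capacity as the
term that depends on the policy.

The closest work is that of B\"uke and Qin. The fairness process, its notion of
convergence and the theorem proved here are theirs. We also take from them the
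construction with potential service completions and the truncation $\iota_M$.
Their Lemma~3 deduces convergence of the fairness process from convergence in
probability of the unnormalized idleness, and our Lemma~\ref{lem:identify} can
be seen as a converse. Our numbering of their results and our comments on them
refer only to the preprint~\cite{bq}; a revised version appeared
as~\cite{bq23}. The framework has since been applied to strategic
servers~\cite{bdp} and to load balancing~\cite{bmt}, where the shifted notion
of convergence is retained.

The general devices below are not new. Looking back to the start of the current
excursion is familiar from reflection problems, and is applied to busy periods
in \cite[Lemma~1]{bq}. Taking limits of time-integrated quantities and
identifying them afterwards is the principle of the occupation measure method,
as in Kurtz~\cite{kurtz}. Our contribution is to use this principle to bypass
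the singularity of the fairness process. No result of~\cite{bq} is used in the
proof.

\section{Dynamics of the System Processes}

The $n$th system has $n$ servers and one first-come-first-served queue. Server
$k$ has exponential service times with rate $\tilde\mu^n_k$. The rates are
positive and i.i.d., with mean $\bar\mu$ and finite variance, and we put
$\Sigma^n:=\sum_k\tilde\mu^n_k$. Arrivals form a renewal process $A^n$ with
interarrival times $u^n_i/\lambda^n$, where the $u^n_i$ have mean one and
variance $c_a^2<\infty$. The laws of $\tilde\mu^n_k$ and $u^n_i$ do not depend
on $n$. Each waiting customer abandons at rate $\gamma\ge0$. Let $X^n(t)$ be
the number of customers in the system, let $\hat X^n:=n^{-1/2}(X^n-n)$, and let
$I^n_k(t)$ be the indicator that server $k$ is idle.

\begin{asm}\label{asm:hw}
$n^{-1/2}(\lambda^n-n\bar\mu)\to\hat\lambda\in\Rbb$.
\end{asm}
\begin{asm}\label{asm:init}
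$\hat X^n(0)\Rightarrow\xi_0$.
\end{asm}

Potential service completions occur at the epochs of
$S^n_P(t):=S^n(\Sigma^nt)$, where $S^n$ is a unit Poisson process. Each epoch
is assigned independently to server $k$ with probability
$\tilde\mu^n_k/\Sigma^n$, and $S^n_{P,k}$ counts the epochs assigned to $k$. An
epoch produces a departure if its server is busy and is wasted otherwise. As
usual, $X^n(0)$, the rates, $A^n$ and $S^n$ are independent.\footnote{The
independence of $X^n(0)$ from the rates serves only to make $\hat X^n(0)$ and
$n^{-1/2}(\Sigma^n-n\bar\mu)$ converge jointly, and can be replaced by that
requirement.}

The routing policy is non-preemptive, non-anticipating and non-idling. The last
property means that
\begin{equation}\label{eq:nonidling}
\sum_{k=1}^nI^n_k(t)=(X^n(t)-n)^-.
\end{equation}
Non-anticipation is used only in the following form. In the filtration of the
system, in which the rates are known at time zero, $S^n_{P,k}$ has intensity
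$\tilde\mu^n_k$, and the counting process $B^n$ of abandonments has intensity
$\gamma(X^n(t-)-n)^+$.

The number of wasted epochs is
$V^n(t):=\sum_k\int_0^tI^n_k(s-)\,dS^n_{P,k}(s)$. There are $S^n_P-V^n$ service
completions, so
\begin{equation}\label{eq:balance}
\hat X^n=\hat Y^n+n^{-1/2}(V^n-B^n),\qquad
\hat Y^n:=\hat X^n(0)+n^{-1/2}(A^n-S^n_P).
\end{equation}
We call $\hat Y^n$ the free process. It does not depend on the policy.

\subsection{Analysis of the Free Process and the Total Idleness}

The free process can be written as
\[
\hat Y^n(t)=\hat X^n(0)+\frac{A^n(t)-\lambda^nt}{\sqrt n}
-\frac{S^n(\Sigma^nt)-\Sigma^nt}{\sqrt n}
+\Big(\frac{\lambda^n-n\bar\mu}{\sqrt n}
-\frac{\Sigma^n-n\bar\mu}{\sqrt n}\Big)t.
\]
For a renewal process $N$ whose gaps have mean one and variance $c^2$, the
process $r^{-1/2}(N(rt)-rt)$ converges in law to $c$ times a standard Brownian
motion as $r\to\infty$ \cite[Theorem~14.6]{bil}. We apply this to the arrivals
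and to $S^n$, and the central limit theorem to $\Sigma^n$. Since
$\lambda^n/n\to\bar\mu$ and $\Sigma^n/n\toP\bar\mu$, independence gives
\begin{equation}\label{eq:Y}
\hat Y^n\Rightarrow Y,\qquad
Y(t):=\xi_0+\sqrt{\bar\mu(c_a^2+1)}\,W(t)+\beta t,\qquad
\beta:=\hat\lambda-\tilde\sigma.
\end{equation}
Here $W$ is a standard Brownian motion, $\tilde\sigma$ is centered normal with
variance $\operatorname{var}(\tilde\mu^n_1)$, and $\xi_0$, $W$, $\tilde\sigma$
are independent.

We define the scaled cumulative idleness and the scaled lost capacity by
\[
C^n(t):=\int_0^t\hat X^n(s)^-ds,\qquad
L^n(t):=n^{-1/2}\sum_{k=1}^n\tilde\mu^n_k\int_0^tI^n_k(s)\,ds.
\]

\begin{lemma}\label{lem:basic}
For every $T>0$, the sequence $|\hat X^n|_{*,T}$ is tight, and
\begin{equation}\label{eq:decomp}
\hat X^n(t)=\hat Y^n(t)+L^n(t)-\gamma\int_0^t\hat X^n(s)^+ds+E^n(t),
\qquad\text{where }|E^n|_{*,T}\toP0.
\end{equation}
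\end{lemma}

\begin{proof}
The processes $V^n$ and $B^n$ have unit jumps. By~\eqref{eq:nonidling}, $V^n$
jumps at $s$ only if $\hat X^n(s-)<0$, and $B^n$ jumps at $s$ only if
$\hat X^n(s-)>0$. Give all processes in~\eqref{eq:balance} the value $0$ at
time $0-$. Suppose that $t\le T$ and $\hat X^n(t)>0$, and let $s$ be the first
time such that $\hat X^n>0$ on $[s,t]$. Then $\hat X^n(s-)\le0$ and $V^n$ has
no jump in $(s,t]$. Hence~\eqref{eq:balance} gives
$\hat X^n(t)\le\hat Y^n(t)-\hat Y^n(s-)+n^{-1/2}$. The case $\hat X^n(t)<0$ is
symmetric, with $B^n$ in place of $V^n$. Therefore
\[
|\hat X^n|_{*,T}\le2|\hat Y^n|_{*,T}+n^{-1/2},
\]
which is tight by~\eqref{eq:Y}.

By~\eqref{eq:balance}, $E^n$ is the difference of the compensated processes
$n^{-1/2}V^n-L^n$ and $n^{-1/2}B^n-\gamma\int_0^\cdot\hat X^n(s)^+ds$. These
are locally square integrable martingales. Their predictable quadratic
variations at $T$ are $n^{-1/2}L^n(T)$ and
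$n^{-1/2}\gamma\int_0^T\hat X^n(s)^+ds$, and both are at most
\[
q^n:=n^{-1/2}\big(\gamma+\max_k\tilde\mu^n_k\big)\,T\,|\hat X^n|_{*,T}.
\]
The rates have a finite second moment, so
$\Pbb(\max_k\tilde\mu^n_k>\delta\sqrt n)\le
n\Pbb(\tilde\mu^n_1>\delta\sqrt n)\to0$ for each $\delta>0$. Thus $q^n\toP0$.
By Lenglart's inequality \cite[Lemma~5.7]{ptw}, the probability that either
given martingale exceeds $a$ in absolute value on $[0,T]$ is at most
$b/a^2+\Pbb(q^n\ge b)$ for all $a,b>0$. Let $n\to\infty$ and then
$b\downarrow0$.
\end{proof}

\subsection{The Fairness Process as a Ratio}

Fix a placeholder $\zeta\in\calP$, and let
$\tau^n_\epsilon:=\inf\{t:C^n(t)>\epsilon\}$ for $\epsilon\ge0$. The fairness
process is
\[
\eta^n_t:=\frac{\sum_k\delta_{\tilde\mu^n_k}\int_0^tI^n_k(s)\,ds}
{\sum_k\int_0^tI^n_k(s)\,ds}\quad\text{for }t>\tau^n_0,\qquad
\eta^n_t:=\zeta\quad\text{for }t\le\tau^n_0.
\]
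Its shifted version $\calS^n_\epsilon\eta^n$ equals $\eta^n_t$ for
$t>\tau^n_\epsilon$ and $\zeta$ for $t\le\tau^n_\epsilon$. The next definition
and assumption are Definition~1 and Assumption~3 of~\cite{bq}.

\begin{dfn}\label{dfn:limit}
Let $\eta$ be a $\calP$-valued process, given together with random times
$\tau_\epsilon\in[0,\infty]$ that are nondecreasing in $\epsilon$. Let
$\calS_\epsilon\eta$ equal $\eta_t$ for $t>\tau_\epsilon$ and $\zeta$
otherwise. We call $\eta$ the limiting fairness process if
$\tau^n_\epsilon\Rightarrow\tau_\epsilon$ for all $\epsilon\ge0$, and
$\calS^n_\epsilon\eta^n\Rightarrow\calS_\epsilon\eta$ in the space of
left-continuous paths for all $\epsilon>0$.
\end{dfn}

\begin{asm}\label{asm:ui}
For all $\rho,\varrho,T>0$ there is an $M$ such that
\[
\liminf_{n\to\infty}\Pbb\Big(\int_M^\infty\mu\,d\eta^n_t(\mu)<\varrho
\text{ for all }t\le T\Big)>1-\rho.
\]
\end{asm}

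Taking $t=0$ shows that $\langle\iota,\zeta\rangle<\infty$.
Definition~\ref{dfn:limit} does not constrain $\eta_t$ for
$t\le\tau_{0+}:=\lim_{\epsilon\downarrow0}\tau_\epsilon$. We set $\eta_t=\zeta$
there, as in the prelimit. Then $\eta$ is left-continuous, and for each $t$ we
have $\calS_\epsilon\eta_t=\eta_t$ once $\epsilon$ is small enough. We say that
the convergence is \emph{joint} if $Y$ and $\eta$ are defined on a common space
and
\begin{equation}\label{eq:joint}
(\hat Y^n,\calS^n_\epsilon\eta^n)\Rightarrow(Y,\calS_\epsilon\eta)
\qquad\text{for }\epsilon=1,\tfrac12,\tfrac13,\dots
\end{equation}

To accommodate unbounded rates, let $L^n_M$ be defined like $L^n$, with
$\iota_M(\tilde\mu^n_k)$ in place of $\tilde\mu^n_k$. If the rates and the
support of $\zeta$ are bounded, the reader may fix a large $M$ and drop this
index. By~\eqref{eq:nonidling},
\begin{equation}\label{eq:product}
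L^n(t)=\langle\iota,\eta^n_t\rangle\,C^n(t),\qquad
L^n_M(t)=\langle\iota_M,\eta^n_t\rangle\,C^n(t).
\end{equation}
Moreover, $\tau^n_\epsilon<t$ exactly when $C^n(t)>\epsilon$. Hence, for
$\epsilon\ge0$,
\begin{equation}\label{eq:ratio}
\langle\iota_M,\calS^n_\epsilon\eta^n_t\rangle
=h_{M,\epsilon}\big(C^n(t),L^n_M(t)\big),\qquad
h_{M,\epsilon}(c,\ell):=
\begin{cases}
\ell/c&\text{if }c>\epsilon,\\
\langle\iota_M,\zeta\rangle&\text{if }c\le\epsilon.
\end{cases}
\end{equation}
We now take limits of the two arguments of $h_{M,\epsilon}$ and divide
afterwards. This step does not use Definition~\ref{dfn:limit}.

\begin{lemma}\label{lem:compact}
The sequence $(\hat Y^n,\hat X^n,C^n,L^n,L^n_1,L^n_2,\dots)$ is tight in the
product topology. Let
$(\breve Y,\breve X,\breve C,\breve L,\breve L_1,\breve L_2,\dots)$ be a limit
point, and put $\breve m_M:=h_{M,0}(\breve C,\breve L_M)$. Almost surely, all
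components of the limit point are continuous, $\breve m_M$ converges locally
uniformly as $M\to\infty$ to a left-continuous locally bounded process
$\breve m$, and
\begin{equation}\label{eq:limitpoint}
\breve X(t)=\breve Y(t)+\breve m(t)\int_0^t\breve X(s)^-ds
-\gamma\int_0^t\breve X(s)^+ds,\qquad t\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Fix $T$ and put $r^n_M:=\sup_{t\le T}\langle\iota-\iota_M,\eta^n_t\rangle$.
Assumption~\ref{asm:ui} gives $\lim_M\limsup_n\Pbb(r^n_M>\varrho)=0$ for every
$\varrho>0$. By~\eqref{eq:product},
\begin{equation}\label{eq:sandwich}
0\le L^n_M\le MC^n\quad\text{and}\quad
0\le L^n-L^n_M\le r^n_MC^n\qquad\text{on }[0,T].
\end{equation}
The processes $C^n$, $L^n_M/M$ and $\int_0^\cdot\hat X^n(s)^+ds$ start at zero
and have Lipschitz constant at most $|\hat X^n|_{*,T}$ on $[0,T]$. By
Lemma~\ref{lem:basic} and the Arzel\`a--Ascoli criterion
\cite[Theorem~7.3]{bil}, they are tight in $C[0,T]$. So is $L^n$, since its
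increment over an interval of length $\delta$ is at most
$(M\delta+Tr^n_M)|\hat X^n|_{*,T}$. By~\eqref{eq:Y} and~\eqref{eq:decomp},
$\hat X^n$ is then tight with continuous limit points. Thus the whole vector is
tight, and every limit point satisfies
\begin{equation}\label{eq:undivided}
\breve X(t)=\breve Y(t)+\breve L(t)-\gamma\int_0^t\breve X(s)^+ds,\qquad
\breve C(t)=\int_0^t\breve X(s)^-ds.
\end{equation}

Weak inequalities between continuous paths define closed sets. The portmanteau
theorem therefore gives $0\le\breve L_M\le M\breve C$ and
$\breve L_M\le\breve L_{M+1}\le\breve L$ almost surely. Together
with~\eqref{eq:sandwich}, it also gives
\[
\Pbb\big(\breve L-\breve L_M\le\varrho\,\breve C\text{ on }[0,T]\big)
\ge\liminf_n\Pbb(r^n_M\le\varrho)\longrightarrow1\qquad\text{as }M\to\infty.
\]
The events on the left increase with $M$. Hence, almost surely, $\breve L=0$
wherever $\breve C=0$, and $\breve m_M\to\breve L/\breve C$ uniformly on
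$\{t\le T:\breve C(t)>0\}$. On the closed initial interval where $\breve C=0$,
we have
$\breve m_M=\langle\iota_M,\zeta\rangle\to\langle\iota,\zeta\rangle$. Each
$\breve m_M$ is left-continuous and bounded by $M$, so the limit $\breve m$ is
left-continuous and locally bounded. Finally $\breve L=\breve m\breve C$, which
turns~\eqref{eq:undivided} into~\eqref{eq:limitpoint}.
\end{proof}

Equation~\eqref{eq:limitpoint} already has the desired form. It remains to
identify its coefficient.

\begin{lemma}\label{lem:identify}
Let $\eta$ be the limiting fairness process, and put
$m(t):=\langle\iota,\eta_t\rangle$. Then $m$ is almost surely left-continuous
and locally bounded. Every limit point in Lemma~\ref{lem:compact} satisfies
\[
\breve m\eqd m\qquad\text{and}\qquad
\Pbb(\breve C(t)>0)=\Pbb(\tau_{0+}<t)\quad\text{for all }t\ge0.
\]
If the convergence is joint, then $(\breve Y,\breve m)\eqd(Y,m)$.
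\end{lemma}

\begin{proof}
We use the following form of the portmanteau theorem. Let $Z^n\Rightarrow Z$,
and let $\phi,\psi$ be Borel functions with values in $[0,1]$. If $\phi$ is
continuous and equal to $\psi$ at every point outside a Borel set $N$, then
\begin{equation}\label{eq:port}
\limsup_n|\Ebb\phi(Z^n)-\Ebb\psi(Z)|\le\Pbb(Z\in N).
\end{equation}
Indeed, all limit points of $\Ebb\phi(Z^n)$ lie between the expectations at $Z$
of the lower and upper semicontinuous envelopes of $\phi$, and both envelopes
equal $\psi$ outside $N$.

Let $\epsilon$ range over $1,\frac12,\frac13,\dots$. Let $\calT$ be the set of
$t>0$ such that, for each $\epsilon$, $\Pbb(\tau_\epsilon=t)=0$ and
$\calS_\epsilon\eta$ is almost surely continuous at $t$. The complement of
$\calT$ is countable, and the finite-dimensional distributions of
$\calS^n_\epsilon\eta^n$ converge at times in $\calT$
\cite[Chapter~3, Lemma~7.7 and Theorem~7.8]{ek}.

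Take $t_1,\dots,t_d\in\calT$, $M_1,\dots,M_d\in\Nbb$ and a continuous
$f:\Rbb^d\to[0,1]$. Put
\[
Z^n:=\big(C^n(t_i),L^n_{M_i}(t_i)\big)_{i\le d},\qquad
\phi_\epsilon\big((c_i,\ell_i)_{i\le d}\big)
:=f\big((h_{M_i,\epsilon}(c_i,\ell_i))_{i\le d}\big).
\]
The function $\phi_\epsilon$ is continuous and equal to $\phi_0$ unless
$0<c_i\le\epsilon$ for some $i$. Let $n\to\infty$ along the subsequence that
defines the limit point. By~\eqref{eq:ratio}, the limit of
$\Ebb\phi_\epsilon(Z^n)$ is given by Definition~\ref{dfn:limit},
so~\eqref{eq:port} yields
\begin{equation}\label{eq:key}
\Big|\Ebb f\big((\langle\iota_{M_i},\calS_\epsilon\eta_{t_i}\rangle)_{i\le d}\big)
-\Ebb f\big((\breve m_{M_i}(t_i))_{i\le d}\big)\Big|
\le\sum_{i=1}^d\Pbb\big(0<\breve C(t_i)\le\epsilon\big).
\end{equation}
As $\epsilon\downarrow0$, the right-hand side vanishes and
$\calS_\epsilon\eta_{t_i}$ eventually equals $\eta_{t_i}$. The families
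$(\langle\iota_M,\eta\rangle)_{M\in\Nbb}$ and $(\breve m_M)_{M\in\Nbb}$
therefore have the same finite-dimensional distributions on $\calT$. They are
left-continuous and agree at time zero, so they have the same law. In
particular the first family also converges locally uniformly, and by monotone
convergence its limit is $m$. This proves the regularity of $m$ and
$\breve m\eqd m$.

Under~\eqref{eq:joint}, the function $f$ may also depend on the values
$\hat Y^n(t_i)$, and the same argument gives $(\breve Y,\breve m)\eqd(Y,m)$.
Finally, \eqref{eq:port} with $\phi(c)=\mathbf 1\{c>\epsilon\}$ and
$\psi(c)=\mathbf 1\{c>0\}$ shows that, for $t\in\calT$,
\[
\big|\Pbb(\tau_\epsilon<t)-\Pbb(\breve C(t)>0)\big|
\le\Pbb\big(0<\breve C(t)\le\epsilon\big).
\]
Let $\epsilon\downarrow0$, and extend the resulting identity to all $t$ by
left-continuity.
\end{proof}

\subsection{Convergence of the System Length Process}

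We first record that the limit equation is well posed.

\begin{lemma}\label{lem:unique}
Let $y$ be continuous and let $m$ be Borel and locally bounded. The equation
\[
x(t)=y(t)+m(t)\int_0^tx(s)^-ds-\gamma\int_0^tx(s)^+ds,\qquad t\ge0,
\]
has a unique locally bounded Borel solution $x=\Phi(y,m)$. For left-continuous
$m$, this solution is left-continuous and is a measurable function of $(y,m)$.
\end{lemma}

\begin{proof}
Denote the right-hand side by $\Psi x(t)$, and put $K:=|m|_{*,T}+\gamma$. Then
$|\Psi x(t)-\Psi x'(t)|\le K\int_0^t|x(s)-x'(s)|\,ds$ on $[0,T]$. Hence
$\Psi^j$ has Lipschitz constant $(KT)^j/j!$ in the norm $|\cdot|_{*,T}$, and is
a contraction for large $j$. Its fixed point is the uniform limit of the
iterates $\Psi^j0$, which gives the last claim.
\end{proof}

We call $\eta$ \emph{deterministic} if it agrees on $(\tau_{0+},\infty)$ with a
nonrandom path $\pi$ whose mean is Borel and locally bounded. The limits found
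in~\cite{bq} for the fastest-server-first, slowest-server-first and totally
blind policies are of this kind. We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let Assumptions~\ref{asm:hw}--\ref{asm:ui} hold, and let $\eta$ be the limiting
fairness process. Consider the equation
\begin{equation}\label{eq:main}
\xi(t)=\xi_0+\sqrt{\bar\mu(c_a^2+1)}\,W(t)+\beta t
+\langle\iota,\eta_t\rangle\int_0^t\xi(s)^-ds-\gamma\int_0^t\xi(s)^+ds,
\qquad t\ge0.
\end{equation}
\begin{enumerate}[(i)]
\item The sequence $\hat X^n$ is tight. Each of its limit points is continuous
and is the unique solution of~\eqref{eq:main} for some coupling of $Y$ and
$\langle\iota,\eta\rangle$.
\item If the convergence is joint, then $\hat X^n\Rightarrow\xi$, where $\xi$
is the unique solution of~\eqref{eq:main}.
\item If $\eta$ is deterministic, then $\hat X^n\Rightarrow\xi$, where $\xi$ is
the unique solution of~\eqref{eq:main} with $\pi$ in place of $\eta$. No joint
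convergence has to be assumed.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:compact} and~\ref{lem:unique}, every subsequence has a
further subsequence along which
$\hat X^n\Rightarrow\breve X=\Phi(\breve Y,\breve m)$. We have $\breve Y\eqd Y$
by~\eqref{eq:Y} and $\breve m\eqd m$ by Lemma~\ref{lem:identify}, which
proves~(i). In case~(ii) the same lemma gives $(\breve Y,\breve m)\eqd(Y,m)$.
Every limit point then has the law of $\Phi(Y,m)$, so the whole sequence
converges.

For~(iii), put $p(t):=\langle\iota,\pi_t\rangle$ and fix $t$. The variable
$m(t)$ equals $p(t)$ if $\tau_{0+}<t$ and $\langle\iota,\zeta\rangle$
otherwise. If these two numbers coincide, then $\breve m(t)=p(t)$ almost
surely. If they differ, then
$\{\breve m(t)=p(t)\}\subset\{\breve C(t)>0\}$, and by
Lemma~\ref{lem:identify} both events have probability $\Pbb(\tau_{0+}<t)$. In
either case $\breve m(t)\breve C(t)=p(t)\breve C(t)$ almost surely. Both sides
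are left-continuous in $t$, because $p$ inherits left-continuity from $m$
wherever $\Pbb(\tau_{0+}<t)>0$, and $\breve C$ vanishes on the remaining
initial interval. The identity thus holds for all $t$ at once. Hence
$\breve X=\Phi(\breve Y,p)$, whose law does not depend on the subsequence.
\end{proof}

\begin{remark}
In \cite[Theorem~5]{bq} the coefficient of $W$ is printed as
$\bar\mu\sqrt{c_a^2+1}$, with $c_a^2$ defined as
$\operatorname{var}(u^n_i)/\bar\mu^2$. This agrees with~\eqref{eq:main} when
$\bar\mu=1$. In general the coefficient is the one computed in~\eqref{eq:Y},
which for the $M/M/n$ queue gives the variance $2\bar\mu$ found in~\cite{hw}.
\end{remark}

\begin{remark}
The law of $\xi$ depends on the joint law of $Y$ and $\eta$, which
Definition~\ref{dfn:limit} does not prescribe. The proof in~\cite{bq} supplies
one by passing to a subsequence along which the convergence is joint. The
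theorem stated there is therefore~(ii), or~(i) if no joint law is assumed.

If $\tau^n_\epsilon$ is included in~\eqref{eq:joint}, then $f$
in~\eqref{eq:key} may also depend on the indicators
$\mathbf 1\{C^n(t_i)>\epsilon\}$. This gives $\int_0^t\xi(s)^-ds=0$ for
$t\le\tau_{0+}$. Our convention for $\eta$ on $[0,\tau_{0+}]$ then has no
effect on~\eqref{eq:main}.
\end{remark}

\begin{remark}
Without a joint law, one cannot expect more than~(i). We outline an example,
on which nothing above depends. Take $\gamma=0$, Poisson arrivals, rates
uniform on $\{1,2\}$, and $X^n(0)=n-1+2a_n$ with $a_n=\lceil\sqrt n\,\rceil$.
Let $s_1$ be the time that $X^n$ needs to fall by $a_n$, and let $s_2$ be the
further time that it needs to reach $n-1$. Given the rates, $s_1$ and $s_2$ are
i.i.d. Hence, when $\tau^n_0=s_1+s_2$ is finite, the event $\{s_1<s_2\}$ is a
fair coin, independent of the rates, of $\tau^n_0$ and of the state at that
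time. For even $n$, route to the fastest idle server if $s_1<s_2$ and to the
slowest otherwise. For odd $n$, do the reverse.

For every $n$, the law of $(\eta^n,(\tau^n_\epsilon)_\epsilon)$ is the equal
mixture of its laws under the two pure policies. Their limiting fairness
processes are $\delta_1$ and $\delta_2$ \cite[Theorems~3 and~4]{bq}, so the
mixture also has one. However, the event $\{s_1<s_2<\infty\}$ can be read from
the limiting path of $\hat X^n$. On this event the limit is $\Phi(Y,1)$ along
even $n$ and $\Phi(Y,2)$ along odd $n$. Thus $\hat X^n$ has two different limit
points.
\end{remark}

\section{Conclusion}

We have proved the diffusion limit of B\"uke and Qin by taking limits of the
lost capacity and the cumulative idleness before forming their ratio. The
singularity of the fairness process then costs only the probability
$\Pbb(0<\breve C(t)\le\epsilon)$ in~\eqref{eq:key}, which vanishes with
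$\epsilon$. The proof also uses less than the hypotheses provide. The shifted
processes need to converge only in their finite-dimensional distributions on a
dense set of times. The renewal structure enters only through~\eqref{eq:Y}, and
Lemma~\ref{lem:compact} applies even when no limiting fairness process is
known. It would be interesting to see whether the same order of limits shortens
the analysis of the related models in~\cite{bdp,bmt}.

\end{document}
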